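\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{dfn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\def\B{{\mathcal{B}}}
\def\tB{{\widetilde{\mathcal{B}}}}
\def\E{{\mathcal{E}}}
\def\Q{{\mathbb{Q}}}
\def\R{{\mathbb{R}}}
\def\Z{{\mathbb{Z}}}
\def\e{{\varepsilon}}
\def\m{{\mathfrak{m}}}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\Ker}{Ker}

\title[Folded paths and the Nichols-Woronowicz model]
{Folded alcove paths and the Nichols-Woronowicz model of the equivariant
$K$-theory of flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lenart and Maeno realized the $K$-ring of a generalized flag variety $G/B$
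inside the Nichols-Woronowicz algebra of the Weyl group, and its
$T$-equivariant $K$-ring inside an extension of that algebra. We give a short
proof of both results, over the integers and for all root systems. A braided
derivative of the product attached to an alcove path is a signed sum of the
products attached to its folds. This one observation shows that the product
depends only on the endpoints of the path, and it yields the relations of the
$K$-ring. No Yang-Baxter equation or other rank two computation is needed.
Injectivity follows by averaging over the Weyl group or, in the equivariant
case, by taking constant terms.
\end{abstract}

\maketitle

\section*{Introduction}

One way to do Schubert calculus is to place the cohomology or the $K$-theory of
a flag variety $G/B$ inside a noncommutative algebra with one generator
$[\alpha]$ for each positive root. The Chevalley formula then becomes an
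explicit expression, in these generators, for the class of a line bundle.

The first model of this kind is due to Fomin and Kirillov \cite{FK}, who found
the cohomology ring of the flag variety of type $A$ in a quadratic algebra
$\E_n$. Milinski and Schneider \cite{MS} related $\E_n$ to a {\em
Nichols-Woronowicz algebra}. Bazlov \cite{Ba} used the braided derivations of
the Nichols-Woronowicz algebra $\B(V_W)$ to embed in it the coinvariant algebra
of any finite Coxeter group $W$. Kirillov and Maeno \cite{KM1} obtained the
analog for $K(G/B)$ in the classical types and in type $G_2$. Finally, Lenart
and Maeno \cite{LM} treated $K(G/B)$ and $K_T(G/B)$ for every simple group $G$,
by means of the {\em alcove paths} of Lenart and Postnikov \cite{LP}. In their
model, the line bundles are represented by the products
\[ \Xi^{[\lambda]}=(1+[\beta_l])\cdots(1+[\beta_1]), \]
where the roots $\beta_j$ record the walls crossed on the way from the
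fundamental alcove $A_\circ$ to $A_\circ-\lambda$.

The proof in \cite{LM}, which also appears in the earlier preprint \cite{Ma},
is the only one known to us in this generality. It has three stages. First, a
list of relations in $\B(V_W)$, reaching degree six for $G_2$, has to be checked
for the root systems of rank two. The list implies the Yang-Baxter equations,
and the arguments of \cite[Lemma 9.3 and Theorem 10.1]{LP} then show that
$\Xi^{[\lambda]}$ and its equivariant version are well defined. Second, the
derivations for the simple roots are matched with Demazure operators, using
lemmas from \cite[Section 12]{LP}, and the other derivations are reached by
conjugation. Third, injectivity is drawn from the nondegeneracy of the pairing
between the $K$-ring and the algebra of Demazure and multiplication operators.

The aim of this paper is a simpler proof of the same two results, Theorems
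\ref{thm:K} and \ref{thm:KT} below. Here is the idea. By the twisted Leibniz
rule, the derivation $D_\alpha$ {\em folds} a path at each wall orthogonal to
$\alpha$ that it crosses. A folded path is one step shorter, and an element of
$\B(V_W)$ is determined by its constant term and its derivatives. Independence
of the path therefore follows by induction on the length, which replaces the
whole first stage. For a path from $A_\circ$ to $A_\circ-\lambda$, the sum over
the folds is a geometric series, namely the one given by the Demazure operator.
This settles the second stage for all positive roots at once. In place of the
third stage we use a few lines of averaging for $K(G/B)$, and just the constant
term for $K_T(G/B)$.

Several ingredients are borrowed. The model is that of \cite{LM}, and the plan
of comparing braided derivations with divided differences comes from
\cite{Ba,KM1,LM}. Folding is a classical operation on galleries; it is the
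tail-flip of \cite[Section 12]{LP}, which enters \cite{LM} for simple roots.
The computation closest to ours is \cite[Lemma 4.1]{KM2}, where Kirillov and
Maeno differentiate the monomial of a reduced path, in an affine
Nichols-Woronowicz algebra, by folding the path. In these papers independence
of the path is established beforehand from rank two relations, whereas here
folding is what proves it. The averaging argument is adapted from Chevalley's
work on invariants of reflection groups \cite{Ch}.

Apart from the construction of $\B(V_W)$ and textbook facts on root systems
\cite{Hu}, we assume only the classical description of the two $K$-rings, which
is recalled at the start of Section \ref{sec:main}.

\section{Nichols-Woronowicz algebra and its derivations}

Let $G$ be a connected, simply connected, simple complex Lie group of rank $r$,
with a Borel subgroup $B$ and a maximal torus $T\subset B$. We write
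$\Delta\supset\Delta_+$ for the roots and the positive roots, $W$ for the Weyl
group, $P$ for the weight lattice, and $\omega_1,\ldots,\omega_r$ for the
fundamental weights. The Coxeter number is $h=|\Delta|/r$.

Let $V=V_W$ be the $\Q$-vector space with basis $[\alpha]$,
$\alpha\in\Delta_+$, and put $[-\alpha]:=-[\alpha]$. It is a Yetter-Drinfeld
module over $W$, in which $w([\alpha])=[w\alpha]$ and $[\alpha]$ has $W$-degree
$s_\alpha$. Its braiding
\[ \psi([\alpha]\otimes[\beta])=[s_\alpha\beta]\otimes[\alpha] \]
commutes with $W$ and preserves the $W$-degree. Let $\psi_i$ denote $\psi$
acting on the factors $i,i+1$ of $V^{\otimes n}$. The {\em Woronowicz
symmetrizer} $\sigma_n$ is the sum of the operators
$\psi_{i_1}\cdots\psi_{i_l}$, with one reduced word $(i_1,\ldots,i_l)$ for each
element of $S_n$. In particular, $\sigma_0$ and $\sigma_1$ are identity maps.

\begin{dfn} {\rm (see \cite{Ba})}
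The Nichols-Woronowicz algebra of $W$ is the quotient
$\B=\B(V_W):=\bigoplus_{n\ge0}V^{\otimes n}/\Ker(\sigma_n)$ of the tensor
algebra of $V$.
\end{dfn}

For $\alpha\in\Delta_+$, define a linear operator $D_\alpha$ on the tensor
algebra by $D_\alpha(1)=0$, $D_\alpha([\beta])=\delta_{\alpha,\beta}$ for
$\beta\in\Delta_+$, and
\begin{equation}\label{eq:leibniz}
D_\alpha(FF')=D_\alpha(F)F'+s_\alpha(F)D_\alpha(F').
\end{equation}
The next lemma is standard (see \cite[Proposition 2.4]{MS} and
\cite[Section 3]{Ba}); we include its proof.

\begin{lem}\label{lem:kernel}
The operators $D_\alpha$ descend to $\B$, and their common kernel in $\B$ is
$\Q$.
\end{lem}

\begin{proof}
Let $n\geq1$. Splitting $S_n$ into cosets of $S_{n-1}$ gives
$\sigma_n=(\sigma_{n-1}\otimes1)\sum_{j=1}^n\psi_{n-1}\cdots\psi_j$, where the
term $j=n$ is the identity. On a monomial $[\beta_1]\cdots[\beta_n]$, the
operator $\psi_{n-1}\cdots\psi_j$ moves $[\beta_j]$ to the right end and applies
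$s_{\beta_j}$ to the factors that it passes. Comparison with
\eqref{eq:leibniz} gives
\[ \sigma_n(x)=\sum_{\alpha\in\Delta_+}
\sigma_{n-1}(s_\alpha D_\alpha x)\otimes[\alpha],\qquad x\in V^{\otimes n}. \]
As $\sigma_{n-1}$ commutes with $W$, the element $x$ vanishes in $\B$ if and
only if all $D_\alpha x$ do. Both claims follow.
\end{proof}

To handle the ordinary and the equivariant case together, we work in the
algebra denoted by $\B(V_W)\langle P'\rangle$ in \cite{LM}. Put $P':=h^{-1}P$
and
\[ \tB:=\Z[P']\otimes\B=\bigoplus_{\mu\in P'}X^\mu\B,\qquad
(X^\mu x)(X^\nu x'):=X^{\mu+w\nu}xx', \]
where $x,x'\in\B$ and $x$ has $W$-degree $w$. The group $W$ acts on $\tB$
diagonally, by algebra automorphisms. We extend $D_\alpha$ by
\[ D_\alpha(X^\mu x):=X^{s_\alpha\mu}D_\alpha(x). \]
The rule \eqref{eq:leibniz} remains valid. Indeed, $D_\alpha(x)$ and
$s_\alpha(x)$ have $W$-degrees $s_\alpha w$ and $s_\alpha ws_\alpha$, so for
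$F=X^\mu x$ and $F'=X^\nu x'$ both sides equal
$X^{s_\alpha(\mu+w\nu)}D_\alpha(xx')$.

The {\em constant term} is the algebra homomorphism $\ct:\tB\to\Q[P']$ which
fixes each $X^\mu$ and kills each $[\alpha]$. Applying Lemma \ref{lem:kernel}
to the coefficient of each $X^\mu$, we obtain the following.

\begin{cor}\label{cor:determined}
An element $F\in\tB$ is determined by $\ct(F)$ and the derivatives
$D_\alpha(F)$, $\alpha\in\Delta_+$.
\end{cor}

\section{Folded paths and multiplicative Chevalley elements}

For $\alpha\in\Delta_+$ and $k\in\Z$, consider the hyperplane and the reflection
\[ H_{\alpha,k}:=\{v\in P\otimes\R\mid\langle v,\alpha^\vee\rangle=k\},\qquad
s_{\alpha,k}(v):=s_\alpha v+k\alpha. \]
These hyperplanes cut $P\otimes\R$ into {\em alcoves}, which are permuted by the
reflections $s_{\alpha,k}$ and by the translations in $P$. The fundamental alcove
$A_\circ$ is the one on which $0<\langle v,\alpha^\vee\rangle<1$ for all
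$\alpha\in\Delta_+$.

\begin{dfn} {\rm \cite{LP}}
An alcove path of length $l\geq0$ is a sequence
\[ p:\quad A_0\stackrel{-\beta_1}{\longrightarrow}A_1
\stackrel{-\beta_2}{\longrightarrow}\cdots
\stackrel{-\beta_l}{\longrightarrow}A_l \]
in which consecutive alcoves are adjacent, that is, separated by exactly one
hyperplane. The label $-\beta_j$ is the root orthogonal to that hyperplane which
points from $A_{j-1}$ to $A_j$. If $A_0=A_\circ$ and $A_l=A_\circ-\lambda$ with
$\lambda\in P$, then $(\beta_1,\ldots,\beta_l)$ is a $\lambda$-chain.
\end{dfn}

Any two alcoves are joined by a path. Paths are not required to be of minimal
length, and this matters for the induction below. To a path $p$ we attach the
product
\[ Y(p):=y_{\beta_l}\cdots y_{\beta_1}\in\tB,\qquad\text{where }\;
y_\beta:=X^{\beta/h}+[\beta]. \]
Note that $w(y_\beta)=y_{w\beta}$, that $D_\alpha(y_{\pm\alpha})=\pm1$, and that
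$D_\alpha(y_\beta)=0$ for $\beta\ne\pm\alpha$.

Let $\eta_{\alpha,k}(A)$ be $1$ if $\langle v,\alpha^\vee\rangle>k$ on the
alcove $A$, and $0$ otherwise. Put
\[ c_{\alpha,k}(A,A'):=\eta_{\alpha,k}(A)-\eta_{\alpha,k}(A'). \]
If the $j$-th step of $p$ crosses $H_{\alpha,k}$, then $\beta_j=\epsilon_j\alpha$
with $\epsilon_j=c_{\alpha,k}(A_{j-1},A_j)=\pm1$. The other steps do not change
$\eta_{\alpha,k}$. Hence the signed number of crossings depends only on the
endpoints:
\begin{equation}\label{eq:cross}
\sum_{j:\ \text{step $j$ crosses }H_{\alpha,k}}\epsilon_j=c_{\alpha,k}(A_0,A_l).
\end{equation}

\begin{prop}\label{prop:fold}
The product $Y(p)$ has the same value $Y(A,A')$ for all paths $p$ from $A$ to
$A'$. For every $\alpha\in\Delta_+$, we have
\begin{equation}\label{eq:fold}
D_\alpha Y(A,A')=\sum_{k\in\Z}c_{\alpha,k}(A,A')\,Y(A,s_{\alpha,k}A').
\end{equation}
\end{prop}

\begin{proof}
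Let $p=(A_0,\ldots,A_l)$ go from $A$ to $A'$. Suppose that its $j$-th step
crosses $H_{\alpha,k}$, so that $s_{\alpha,k}A_j=A_{j-1}$. The {\em fold}
\[ p_j:=(A_0,\ldots,A_{j-1},s_{\alpha,k}A_{j+1},\ldots,s_{\alpha,k}A_l) \]
is a path of length $l-1$ from $A$ to $s_{\alpha,k}A'$, and
\[ Y(p_j)=s_\alpha(y_{\beta_l}\cdots y_{\beta_{j+1}})\,
y_{\beta_{j-1}}\cdots y_{\beta_1}. \]
Thus the rule \eqref{eq:leibniz} says that
\begin{equation}\label{eq:foldpath}
D_\alpha Y(p)=\sum_{k\in\Z}\ \ \sum_{j:\ \text{step $j$ crosses }H_{\alpha,k}}
\epsilon_j\,Y(p_j).
\end{equation}

We show by induction on $n$ that paths of length at most $n$ with the same
endpoints have the same product. The case $n=0$ is trivial. Let $n\ge1$, and let
$p$ and $q$ be two such paths from $A$ to $A'$. By the induction hypothesis, all
folds of $p$ and of $q$ at a given hyperplane $H_{\alpha,k}$ have the same product
$Z_{\alpha,k}$; put $Z_{\alpha,k}:=0$ if there is no such fold. By
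\eqref{eq:cross} and \eqref{eq:foldpath},
\[ D_\alpha Y(p)=\sum_{k}c_{\alpha,k}(A,A')Z_{\alpha,k}=D_\alpha Y(q). \]
The constant terms agree as well, since \eqref{eq:cross} gives
\begin{equation}\label{eq:ct}
\ct Y(p)=X^{(\beta_1+\cdots+\beta_l)/h},\qquad
\beta_1+\cdots+\beta_l=\sum_{\alpha\in\Delta_+}\sum_kc_{\alpha,k}(A,A')\,\alpha.
\end{equation}
So $Y(p)=Y(q)$ by Corollary \ref{cor:determined}. This completes the induction,
and \eqref{eq:foldpath} now becomes \eqref{eq:fold}.
\end{proof}

Concatenation of paths gives $Y(A,A'')=Y(A',A'')\,Y(A,A')$. In particular,
$Y(A,A')$ is invertible, with inverse $Y(A',A)$. For $\lambda\in P$, put
$Y^{[\lambda]}:=Y(A_\circ,A_\circ-\lambda)$. Translating a path does not change
its labels, so for every alcove $A$ and every $\mu\in P$ we have
\begin{equation}\label{eq:translate}
Y(A_\circ,A-\mu)=Y(A_\circ-\mu,A-\mu)\,Y^{[\mu]}=Y(A_\circ,A)\,Y^{[\mu]}.
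\end{equation}

\begin{prop}\label{prop:mult}
We have $Y^{[\lambda+\mu]}=Y^{[\lambda]}Y^{[\mu]}$ and
$\ct Y^{[\lambda]}=X^\lambda$ for all $\lambda,\mu\in P$.
\end{prop}

\begin{proof}
The first identity is \eqref{eq:translate} for $A=A_\circ-\lambda$. For the
second, let $\alpha\in\Delta_+$ and $m=\langle\lambda,\alpha^\vee\rangle$. Since
$-m<\langle v,\alpha^\vee\rangle<1-m$ on $A_\circ-\lambda$, we have
\begin{equation}\label{eq:c}
c_{\alpha,k}(A_\circ,A_\circ-\lambda)=
\begin{cases}
1&\text{if }-m<k\le0,\\
-1&\text{if }0<k\le-m,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
By \eqref{eq:ct}, the roots in a $\lambda$-chain therefore add up to
$\frac12\sum_{\alpha\in\Delta}\langle\lambda,\alpha^\vee\rangle\alpha$. As a
linear operator in $\lambda$, this expression commutes with $W$ and has trace
$|\Delta|=rh$. The complex reflection representation of $W$ is irreducible, so
the sum is $h\lambda$ by Schur's lemma.
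\end{proof}

The {\em specialization} $\tB\to\B$, $X^\mu x\mapsto x$, is an algebra
homomorphism which commutes with every $D_\alpha$. It takes $Y^{[\lambda]}$ to
the following element, which is consequently independent of the chain.

\begin{dfn} {\rm \cite{LM}}
For a $\lambda$-chain $(\beta_1,\ldots,\beta_l)$, put
\[ \Xi^{[\lambda]}:=(1+[\beta_l])\cdots(1+[\beta_1])\in\B. \]
The multiplicative Chevalley elements are $\Xi_i:=\Xi^{[\omega_i]}$,
$1\le i\le r$.
\end{dfn}

\begin{rem}
The Yang-Baxter equations, which we do not use, are a by-product. The proof of
Proposition \ref{prop:fold} applies equally to the chambers of a rank two root
subsystem, with positive roots $a_1,\ldots,a_d$ in angular order. The two
shortest paths from the dominant chamber to its opposite give
$y_{a_1}\cdots y_{a_d}=y_{a_d}\cdots y_{a_1}$.
\end{rem}

\section{Main result}\label{sec:main}

Let $\Z[P]=\bigoplus_{\lambda\in P}\Z e^\lambda$, let $\e:\Z[P]\to\Z$ be the
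homomorphism $e^\lambda\mapsto1$, and put $\m:=\Ker(\e)$. Let $I$ be the ideal
generated by the elements $f-\e(f)$, $f\in\Z[P]^W$. The representation ring
$R(T)$ is a second copy of $\Z[P]$, and is thus a $\Z[P]^W$-algebra. Our only
geometric input is the following classical fact (see \cite{KK}, or the summary
in \cite[Section 3]{LP}): there are isomorphisms
\begin{equation}\label{eq:presentation}
K(G/B)\cong\Z[P]/I,\qquad K_T(G/B)\cong R(T)\otimes_{\Z[P]^W}\Z[P]
\end{equation}
of rings and of $R(T)$-algebras, respectively, and both rings are torsion-free
as abelian groups. The last property holds because the structure sheaves of the
Schubert varieties form a basis over $\Z$, respectively over $R(T)$.

For $f\in\Z[P]$, let $f(X)\in\tB$ be obtained by substituting $X^\lambda$ for
$e^\lambda$. By Proposition \ref{prop:mult}, there is a ring homomorphism
\[ \Phi:\Z[P]\to\tB,\quad e^\lambda\mapsto Y^{[\lambda]},\qquad\text{with }\;
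\ct\Phi(f)=f(X). \]
For every positive root $\alpha$, simple or not, define the {\em Demazure
operator} $\pi_\alpha$ on $\Z[P]$ and the invertible element $U_\alpha\in\tB$ by
\[ \pi_\alpha(f):=\frac{f-s_\alpha f}{e^\alpha-1},\qquad
U_\alpha:=Y(A_\circ,s_\alpha A_\circ). \]

\begin{prop}\label{prop:demazure}
For all $\alpha\in\Delta_+$ and $f\in\Z[P]$, we have
\[ D_\alpha\Phi(f)=U_\alpha\,\Phi(\pi_\alpha f). \]
In particular, $\Phi(f)=f(X)$ for $f\in\Z[P]^W$.
\end{prop}

\begin{proof}
By linearity we may take $f=e^\lambda$. Put
$m=\langle\lambda,\alpha^\vee\rangle$ and
$c_k=c_{\alpha,k}(A_\circ,A_\circ-\lambda)$. We have
$s_{\alpha,k}(A_\circ-\lambda)=s_\alpha A_\circ-(s_\alpha\lambda-k\alpha)$, so
\eqref{eq:fold} and \eqref{eq:translate} give
\[ D_\alpha Y^{[\lambda]}=U_\alpha\sum_kc_k\,Y^{[s_\alpha\lambda-k\alpha]}. \]
By \eqref{eq:c}, for either sign of $m$,
\[ \sum_kc_k\,e^{s_\alpha\lambda-k\alpha}
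=e^{s_\alpha\lambda}\,\frac{e^{m\alpha}-1}{e^\alpha-1}=\pi_\alpha(e^\lambda). \]
This proves the formula. If $f$ is $W$-invariant, all derivatives of $\Phi(f)$
vanish, so $\Phi(f)$ equals its constant term by Corollary
\ref{cor:determined}.
\end{proof}

\begin{lem}\label{lem:average}
$(1)$ We have $\m^n\subset I$ for large $n$.

$(2)$ If an ideal $N\subset\m$ of $\Z[P]$ is stable under all $\pi_\alpha$, then
$N\subset I$.
\end{lem}

\begin{proof}
(1) The polynomial $\prod_{w\in W}(t-e^{w\lambda})$ has $W$-invariant
coefficients, so it is congruent to $(t-1)^{|W|}$ modulo $I$. Setting
$t=e^\lambda$ gives $(e^\lambda-1)^{|W|}\in I$. This suffices, because $\m$ is
generated by the $r$ elements $e^{\omega_i}-1$.

(2) For $f\in N$ we have $f-s_\alpha f=(e^\alpha-1)\pi_\alpha(f)\in\m N$. Hence
$N$ is $W$-stable and, since reflections generate $W$, we have $f-wf\in\m N$ for
all $w\in W$. The sum $\sum_wwf$ is an invariant element of $\m$, so it lies in
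$I$. Summing over $w$, we get $|W|\,N\subset I+\m N$. By iteration and (1),
\[ |W|^nN\subset I+\m^nN\subset I \]
for large $n$. Since $\Z[P]/I$ is torsion-free, $N\subset I$.
\end{proof}

\begin{thm}\label{thm:K} {\rm (Lenart and Maeno \cite[Section 3]{LM})}
The assignment $e^\lambda\mapsto\Xi^{[\lambda]}$ induces a ring isomorphism from
$K(G/B)$ onto the subring $\Z[\Xi_1,\ldots,\Xi_r]$ of $\B(V_W)$.
\end{thm}

\begin{proof}
Let $\varphi:\Z[P]\to\B$ be $\Phi$ followed by the specialization, so that
$\varphi(e^\lambda)=\Xi^{[\lambda]}$, and let $N:=\Ker(\varphi)$. By Proposition
\ref{prop:demazure}, $\varphi(f)=\e(f)$ for $f\in\Z[P]^W$, and so $I\subset N$.

For any $f$, the constant term of $\varphi(f)$ is $\e(f)$, whence $N\subset\m$.
Proposition \ref{prop:demazure} also gives
$D_\alpha\varphi(f)=u_\alpha\varphi(\pi_\alpha f)$, where the specialization
$u_\alpha$ of $U_\alpha$ is invertible. Thus $N$ is stable under all
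$\pi_\alpha$, and $N=I$ by Lemma \ref{lem:average} (2).

The image of $\varphi$ is generated by the elements $\Xi_i^{\pm1}$. By Lemma
\ref{lem:average} (1), $1-\Xi_i$ is nilpotent, so
$\Xi_i^{-1}=\sum_{j\ge0}(1-\Xi_i)^j\in\Z[\Xi_i]$. The image is therefore
$\Z[\Xi_1,\ldots,\Xi_r]$.
\end{proof}

\section{The equivariant $K$-ring}

The elements $f(X)$, $f\in\Z[P]^W$, are central in $\tB$, and make it a
$\Z[P]^W$-algebra. Following \cite{LM}, we form the $R(T)$-algebra
\[ \B_T(V_W):=R(T)\otimes_{\Z[P]^W}\tB. \]
Let $\rho\in P$ be half the sum of the positive roots. For a $\lambda$-chain
$(\beta_1,\ldots,\beta_l)$, the equivariant element of \cite{LM} is
\[ \Xi^{[\lambda]}_{\rm eq}:=H_{\beta_l}\cdots H_{\beta_1}\in\B_T(V_W),
\qquad\text{where }\;
H_\beta:=X^{\rho/h}(X^{\beta/h}+[\beta])X^{-\rho/h}. \]
In our notation
$\Xi^{[\lambda]}_{\rm eq}=1\otimes X^{\rho/h}Y^{[\lambda]}X^{-\rho/h}$, so this
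element does not depend on the chain either.

\begin{thm}\label{thm:KT} {\rm (Lenart and Maeno \cite[Section 4]{LM})}
The assignment $1\otimes e^\lambda\mapsto\Xi^{[\lambda]}_{\rm eq}$ induces an
isomorphism of $R(T)$-algebras from $K_T(G/B)$ onto the subalgebra
$R(T)[\Xi^{[\lambda]}_{\rm eq},\ \lambda\in P]$ of $\B_T(V_W)$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:demazure}, $\Phi$ is a homomorphism of
$\Z[P]^W$-algebras. In view of \eqref{eq:presentation}, it induces a homomorphism
of $R(T)$-algebras
\[ 1\otimes\Phi:K_T(G/B)\to\B_T(V_W). \]
Composing it with conjugation by $1\otimes X^{\rho/h}$, which is an automorphism
of the $R(T)$-algebra $\B_T(V_W)$, we obtain the map in the statement, with the
stated image.

It remains to show that $1\otimes\Phi$ is injective. Define $\tau:\tB\to\Q[P]$
by taking the constant term and then sending $X^\mu$ to $e^\mu$ if $\mu\in P$,
and to $0$ otherwise. This map is $\Z[P]^W$-linear, and $\tau(\Phi(f))=f$ for
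all $f\in\Z[P]$. Hence $(1\otimes\tau)\circ(1\otimes\Phi)$ is the natural map
\[ K_T(G/B)\to R(T)\otimes_{\Z[P]^W}\Q[P]=K_T(G/B)\otimes_\Z\Q, \]
which is injective because $K_T(G/B)$ is torsion-free.
\end{proof}

\end{document}
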